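\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,enumerate}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,hyperref}
\hypersetup{hidelinks}

\DeclareMathOperator{\Rer}{Re}
\DeclareMathOperator{\Imr}{Im}
\DeclareMathOperator{\Vol}{Vol}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}{Problem}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{ex}{Example}
\newtheorem*{rmk}{Remark}

\numberwithin{equation}{section}

\title[Uniform projection by a Hilbert space argument]{Invariant measures with uniform projection:\\ a Hilbert space proof}
\author{Claude}
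\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han recently proved that on a complete oriented surface of finite area with ergodic geodesic flow, an invariant probability measure which projects to the normalized area must be the Liouville measure. His proof uses holomorphic functions on the transport twistor space. We give a short proof in the Hilbert space of the invariant measure itself. It consists of a sequence of orthogonal projections, the Pythagorean theorem, an integration by parts, and local elliptic regularity. The same argument, with standard boundary regularity for the Laplacian, proves Han's theorem for ergodic billiards with piecewise $C^2$ boundary.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
Consider the geodesic flow $a_t$ on the unit tangent bundle $\Pi:S\M\to\M$ of a smooth Riemannian manifold $\M$ which is connected, complete, and of finite volume. Normalize the Riemannian volume $\Vol_\M$ and the Liouville measure $\Vol_L$ to have mass one. Then $\mu=\Vol_L$ is a solution of
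\begin{equation}\label{eq:IP}
(a_t)_*\mu=\mu\text{ for all }t\in\R\quad\text{and}\quad\Pi_*\mu=\Vol_\M.
\end{equation}
The second condition is called uniform projection.

\begin{prob}\label{prob:uniform}
If $\Vol_L$ is ergodic, is it the only probability measure satisfying \eqref{eq:IP}?
\end{prob}

\begin{ex}
Some dynamical hypothesis is needed. On a flat torus of dimension at least two, the product of the volume with any probability measure on the sphere of directions satisfies \eqref{eq:IP}.
\end{ex}

For compact manifolds of negative curvature, a positive answer was conjectured by Katok--Knieper--Weiss \cite[Conjecture 3]{KKW}. In positive curvature, Flaminio \cite{F} showed that an even invariant distribution over the two-sphere can be recovered from its projection. No such linear statement holds on compact negatively curved surfaces, which carry many invariant distributions with zero projection; see Bohr--Lefeuvre--Paternain \cite{BLP}. Problem \ref{prob:uniform} was solved in dimension two by Han \cite[Theorem 1.1]{Han}.

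\begin{thm}[Han; surfaces]\label{thm:surface}
Assume that the Riemannian surface $\M$ is connected, complete, oriented, and of finite area, and that $\Vol_L$ is ergodic for its geodesic flow. Then $\Vol_L$ is the only probability measure on $S\M$ satisfying \eqref{eq:IP}.
\end{thm}

The proof in \cite{Han}, the only earlier one that we know, takes place on the transport twistor space of Bohr--Paternain \cite{BP}. This is the open unit disk bundle of $\M$ with a complex structure adapted to the flow. Han symmetrizes and disintegrates $\mu$, and shows that the Carath\'eodory transforms of the conditional measures form a holomorphic function on this complex surface. A Cayley transform makes the function bounded, and a weak-* limit at the boundary then produces an invariant function on $S\M$.

The purpose of this paper is to give a simpler proof, which uses none of these constructions. It never leaves $S\M$, and it needs no function theory in the disk.

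\begin{rmk}[Outline of the proof]
Let $E_k$ be the space of $L^2$ functions which are multiples of $e^{ik\theta}$ on each fiber. The uniform projection means that $L^2(\mu)$ and $L^2(\Vol_L)$ induce the same norm on every $E_k$. Start from the function $1$, and subtract in turn the $L^2(\mu)$-orthogonal projection of what is left onto $E_2,E_4,E_6,\dots$. By the Pythagorean theorem, the squared norms of the subtracted pieces add up to at most $1$. In $L^2(\Vol_L)$, the pieces are mutually orthogonal, so their sum converges there. An integration by parts against $\mu$ shows that the sum is invariant. By the ergodicity, all the pieces vanish. This gives $\mu\le2\Vol_L$, and therefore $\mu=\Vol_L$.
\end{rmk}

The scheme of successive projections is due to Kaczmarz \cite{Ka}. Kwapie\'n--Mycielski \cite{KM} analyzed it for the exponentials in $L^2$ of a measure on the circle. See also Herr--Weber \cite{HW}, and Berner--Herr--Jorgensen--Weber \cite{BHJW} for a version with subspaces in place of vectors. Our Pythagorean identity is the basic identity of that theory. What we add is Lemma \ref{lemma:invariance}: the orthogonality relations which define the scheme also imply the invariance of its sum.

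As in \cite{Han}, we use the operators of Guillemin--Kazhdan \cite{GK}, treat the even weights first, and recover the odd ones by a second use of the ergodicity. The inductive use of ellipticity to obtain smooth Fourier modes is standard; see \cite[Section 1.1]{BLP}. Our invariant function turns out to be $1$ minus the one in \cite{Han}, as explained in Section \ref{sec:surfaceproof}. The simplification lies in its construction and in the proofs of its properties.

The argument carries over to billiards, for which we keep the hypotheses of \cite{Han}. A \emph{table} is a bounded connected open set $\Omega\subset\R^2$ whose boundary consists of finitely many regular embedded $C^2$ curves, disjoint except at their endpoints. We write $\Sigma$ for the set of endpoints, and require $\Omega$ to be locally on one side of $\Gamma=\partial\Omega\setminus\Sigma$. The billiard flow $a_t$ on $\ol\Omega\times\Sb$ is defined on those trajectories which reflect finitely often in bounded time and hit $\partial\Omega$ only where it is a $C^1$ curve. It is defined almost everywhere for the normalized Lebesgue measure $\Vol_L$ on $\Omega\times\Sb$, and preserves this measure; see \cite[Chapter 2]{CM}. The invariance of a measure $\mu$ includes the requirement that the flow be defined $\mu$-almost everywhere. The following is \cite[Theorem 1.2]{Han}.

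\begin{thm}[Han; billiards]\label{thm:billiard}
Assume that $\Vol_L$ is ergodic for the billiard flow of a table $\Omega$. Then $\Vol_L$ is the only invariant probability measure on $\ol\Omega\times\Sb$ which projects to the normalized area of $\Omega$.
\end{thm}

\begin{rmk}[Outline of the proof]
We use the same projections and the same induction. Only the real part of the sum is shown to be invariant, an idea which we take from \cite{Han}. The boundary is handled by the $H^2$ regularity of the Dirichlet problem. This replaces the theorems of Kellogg--Warschawski, Fatou, and Vitali, and the boundary limits of conditional measures, which are used in \cite{Han}.
\end{rmk}

The applications to eigenfunctions in \cite{Han} rely only on the statements of these two theorems. The entropy bound and the toral examples in that paper are independent of them, and we do not revisit them.

\subsection*{Organization of the paper}
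The complete proof of Theorem \ref{thm:surface} is in Section \ref{sec:surface}. The additions needed for Theorem \ref{thm:billiard} are in Section \ref{sec:billiard}. No result of \cite{Han} is used in either section.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Surfaces}\label{sec:surface}
Fix a connected complete oriented surface $\M$ of finite area and a probability measure $\mu$ satisfying \eqref{eq:IP}. The ergodicity is not assumed until Section \ref{sec:surfaceproof}. We write
\[\la f,g\ra_\mu=\int f\ol g\,d\mu\quad\text{and}\quad\la f,g\ra_L=\int f\ol g\,d\Vol_L,\]
and denote the corresponding norms by $\|\cdot\|_\mu$ and $\|\cdot\|_L$.

\subsection{Fourier modes}\label{sec:modes}
Let $\rho_\theta$ be the rotation of the fibers of $S\M$ by the angle $\theta$. A function $f$ has \emph{weight} $k\in\Z$ if $f\circ\rho_\theta=e^{ik\theta}f$ at every point, for every $\theta$. Different weights are orthogonal for $\la\cdot,\cdot\ra_L$.

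Let $Q$ and $V$ be the vector fields generating $a_t$ and $\rho_\theta$, and let $X_\perp=[Q,V]$. These three fields form a frame of $S\M$, preserve $\Vol_L$, and satisfy $[V,X_\perp]=Q$; see \cite{GK} or \cite[Section 2.1]{BLP}. Put $\eta_\pm=\frac12(Q\pm iX_\perp)$. Then
\[Q=\eta_++\eta_-,\]
the operator $\eta_\pm$ changes the weight by $\pm1$, and the formal adjoint of $\eta_\pm$ for $\la\cdot,\cdot\ra_L$ is $-\eta_\mp$. Moreover,
\begin{equation}\label{eq:elliptic}
\text{if $u\in L^2(\Vol_L)$ has weight $k$ and $\eta_-u$ is smooth, then $u$ is smooth.}
\end{equation}
This is local elliptic regularity: the operator $4\eta_+\eta_-+V^2+k^2$ has principal part $Q^2+X_\perp^2+V^2$, and it sends $u$ to the smooth function $4\eta_+\eta_-u$.

\subsection{Successive projections}\label{sec:projections}
If $f$ and $g$ have the same weight, then $f\ol g$ is a function on $\M$. So the uniform projection gives
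\begin{equation}\label{eq:same}
\la f,g\ra_\mu=\la f,g\ra_L\quad\text{for $f$ and $g$ of the same weight,}
\end{equation}
whenever $f\ol g$ is integrable. Let $E_k$ be the space of Borel functions of weight $k$ with $\|f\|_L<\infty$, modulo those of norm zero. In a measurable orthonormal frame, they are the functions $g(x)e^{ik\theta}$ with $g\in L^2(\M)$, so $E_k$ is complete. By \eqref{eq:same}, it is a closed subspace of $L^2(\mu)$ as well as of $L^2(\Vol_L)$, even when $\mu$ is singular.

Let $P_k$ be the orthogonal projection of $L^2(\mu)$ onto $E_k$. Define $p_0=b_0=1$ and
\[b_k=-P_{2k}p_{k-1},\quad p_k=p_{k-1}+b_k\quad\text{for }k\ge1.\]
Thus $b_k\in E_{2k}$, $p_k=b_0+\dots+b_k$, and
\begin{equation}\label{eq:orth}
\la p_k,g\ra_\mu=0\quad\text{for }g\in E_{2k}\text{ and }k\ge1.
\end{equation}

\begin{lemma}[Convergence]\label{lemma:sum}\leavevmode
\begin{enumerate}[(i)]
\item The series $b=\sum_{k\ge0}b_k$ converges in $L^2(\Vol_L)$.
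\item If $b_k=0$ for all $k\ge1$, then $\mu\le2\Vol_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:orth}, the decomposition $p_{k-1}=p_k-b_k$ is orthogonal in $L^2(\mu)$. Hence
\[\|b_k\|_L^2=\|b_k\|_\mu^2=\|p_{k-1}\|_\mu^2-\|p_k\|_\mu^2\quad\text{for }k\ge1.\]
The sum telescopes, so $\sum_{k\ge1}\|b_k\|_L^2\le1$. The $b_k$ have different weights, so they are orthogonal in $L^2(\Vol_L)$, and the series converges.

(ii) In this case $p_k=1$ for all $k$. By \eqref{eq:orth} and complex conjugation, $\int g\,d\mu=0=\int g\,d\Vol_L$ for $g\in E_{2k}$ and $k\ne0$. The two integrals also agree on $E_0$. Let $\phi\ge0$ be continuous with compact support. The function $\phi+\phi\circ\rho_\pi$ is the uniform limit of its Fej\'er means in the fibers, which contain only even weights. Therefore,
\[\int\phi\,d\mu\le\int(\phi+\phi\circ\rho_\pi)\,d\mu=\int(\phi+\phi\circ\rho_\pi)\,d\Vol_L=2\int\phi\,d\Vol_L.\qedhere\]
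\end{proof}

\begin{lemma}[Invariance]\label{lemma:invariance}
For every $k\ge0$, the functions $b_0,\dots,b_k$ are smooth and $Qp_k=\eta_+b_k$.
\end{lemma}

\begin{proof}
This is clear for $k=0$. Assume it for some $k\ge0$, and let $f\in C_0^\infty(S\M)$ have weight $2k+1$. Since $\mu$ is invariant and $p_k\ol f\in C_0^\infty(S\M)$,
\begin{equation}\label{eq:parts}
0=\int Q\left(p_k\ol f\right)d\mu=\la\eta_+b_k,f\ra_\mu+\la p_k,\eta_+f\ra_\mu+\la p_k,\eta_-f\ra_\mu.
\end{equation}
In the last term, $\eta_-f\in E_{2k}$. So this term vanishes by \eqref{eq:orth} if $k\ge1$. If $k=0$, it equals $\la1,\eta_-f\ra_L=0$ by \eqref{eq:same}. In the middle term, $\eta_+f\in E_{2k+2}$ is orthogonal to $p_{k+1}=p_k+b_{k+1}$, so we may replace $p_k$ by $-b_{k+1}$. Each of the two remaining terms now pairs functions of the same weight. By \eqref{eq:same},
\begin{equation}\label{eq:weak}
\la b_{k+1},\eta_+f\ra_L=\la\eta_+b_k,f\ra_L.
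\end{equation}
This holds for every $f\in C_0^\infty(S\M)$, because both sides depend only on the component of $f$ of weight $2k+1$. That is, $\eta_-b_{k+1}=-\eta_+b_k$ as distributions. By \eqref{eq:elliptic}, $b_{k+1}$ has a smooth representative in $E_{2k+2}$. Finally,
\[Qp_{k+1}=\eta_+b_k+\eta_-b_{k+1}+\eta_+b_{k+1}=\eta_+b_{k+1}.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:surface}}\label{sec:surfaceproof}
By Lemma \ref{lemma:sum}(i), $p_k\to b$ and $b_k\to0$ in $L^2(\Vol_L)$. Letting $k\to\infty$ in $Qp_k=\eta_+b_k$, we get $Qb=0$ as a distribution. So $b$ is an invariant function in $L^2(\Vol_L)$, and the ergodicity makes it constant. Its components $b_k$ with $k\ge1$ therefore vanish, and $\mu\le2\Vol_L$ by Lemma \ref{lemma:sum}(ii). In particular, $\mu$ has a density with respect to $\Vol_L$. The density is invariant, hence constant, and so $\mu=\Vol_L$.\qed

\begin{rmk}[Non-orientable surfaces]
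The word ``oriented'' can be removed from Theorem \ref{thm:surface}. Apply the two lemmas on the orientation double cover, to the lift $\tilde\mu$ of $\mu$ which is invariant under the deck transformation $\sigma$. The map $f\mapsto\ol{f\circ\sigma}$ is an antilinear isometric involution of $L^2(\tilde\mu)$ which fixes $1$ and preserves every $E_k$. So it fixes every $b_k$, and $\Rer b$ descends to an invariant function on $S\M$, which must be constant. For $k\ge1$, the component of $\Rer b$ of weight $2k$ is $b_k/2$. Hence $b_k=0$, so $\mu\le2\Vol_L$, and we finish as before.
\end{rmk}

\begin{rmk}[Relation to the proof of Han]
Let $\mu_j$ be the Fourier mode of weight $j$ of the distribution $\mu$. Then \eqref{eq:orth} reads $\sum_{j=0}^kb_j\mu_{2k-2j}=0$ for $k\ge1$. In terms of the series $H=1+2\sum_{k\ge1}\mu_{2k}\omega^{2k}$ of \cite{Han}, this means that
\[\sum_{k\ge0}b_k\omega^{2k}=1-\frac{H-1}{H+1}.\]
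So $1-b$ is the boundary value of Han's Cayley transform. On a single circle, this is the known relation between the Kaczmarz scheme and the reciprocal of the Cauchy transform \cite{KM,HW}. Our proof does not use it.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Billiards}\label{sec:billiard}
Fix a table $\Omega\subset\C$ and an invariant probability measure $\mu$ which projects to its normalized area. In particular, $\mu$ is carried by $\Omega\times\Sb$. Write $v=e^{i\theta}$ for the direction, and $\partial,\ol\partial$ for the complex derivatives in the position $x$. The functions of weight $k$ are $g(x)v^k$, and
\[\eta_+=v\partial,\quad\eta_-=\ol v\,\ol\partial,\quad Q=\eta_++\eta_-.\]
The identity \eqref{eq:same}, the construction of $b_k$ and $p_k$, and Lemma \ref{lemma:sum} use only the uniform projection. They hold on $\Omega\times\Sb$ without change. We need billiard versions of the integration by parts, of the elliptic regularity, and of the passage from $Qb=0$ to the invariance.

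\subsection{Invariance in the weak form}
Let $T(x)\in\C$ be a unit tangent vector at $x\in\Gamma$. The reflection at $x$ is $\tau_xv=T^2\ol v$. Every point of $\Gamma$ is the center of a disk $B$, with $\ol B\cap\Sigma=\emptyset$, such that $T$ extends to a $C^1$ function of modulus one on $\ol B$, and $\Omega\cap B=D\cap B$ for some bounded $C^2$ domain $D$. We call $(B,D)$ a boundary chart.

\begin{defn}[Admissible functions]
A finite sum $f=\sum_kg_k(x)v^k$ is \emph{admissible} if each $g_k$ is of class $H^1$ on $\Omega$ outside every neighborhood of $\Sigma$, and the trace of $g_kT^k$ on $\Gamma$ is real. It is a \emph{test function} if, in addition, it vanishes for $x$ near $\Sigma$.
\end{defn}

Comparing the powers of $v$, we see that the trace condition is equivalent to $f(x,\tau_xv)=\ol{f(x,v)}$ on $\Gamma\times\Sb$.

\begin{lemma}[Integration by parts]\label{lemma:parts}
If $p$ is admissible and $f$ is a test function, then
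\[\Rer\left(\la Qp,f\ra_\mu+\la p,Qf\ra_\mu\right)=0.\]
In particular, this holds with $\Vol_L$ in place of $\mu$.
\end{lemma}

\begin{proof}
After multiplication by a real cutoff, $p$ is also a test function. Suppose first that $p$ and $f$ are $C^1$ up to the boundary. Then $\phi=\Rer(p\ol f)$ does not jump at reflections. So
\[\phi(a_1z)-\phi(z)=\int_0^1(Q\phi)(a_tz)\,dt\quad\text{for $\mu$-almost every }z.\]
Integrating against $\mu$ gives $\int Q\phi\,d\mu=0$, which is the claim.

By \eqref{eq:same}, the norms of $gv^k$ and $\eta_\pm(gv^k)$ in $L^2(\mu)$ are at most $C\|g\|_{H^1}$. Thus it suffices to approximate a test function $gv^k$ in $H^1$ by $C^1$ test functions of weight $k$. By a partition of unity, we may assume that $g$ has compact support either in $\Omega$, where we mollify, or in the disk of a boundary chart $(B,D)$. In the second case, $\Rer(gT^k)\in H^1(D)$ and $\Imr(gT^k)\in H^1_0(D)$. Approximate these by real functions $h_1\in C^\infty(\ol D)$ and $h_2\in C_0^\infty(D)$. Then use $\chi\ol T{}^k(h_1+ih_2)v^k$, where $\chi\in C_0^\infty(B)$ is real and equals $1$ on the support of $g$.
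\end{proof}

\begin{lemma}[Weakly invariant functions]\label{lemma:boxes}
Let $u\in L^2(\Vol_L)$ be real, with $\la u,Q\phi\ra_L=0$ for all real test functions $\phi$. Then $u\circ a_t=u$ almost everywhere for every $t$.
\end{lemma}

\begin{proof}
The hypothesis extends to all real $\phi\in C^1(\ol\Omega\times\Sb)$ which vanish for $x$ near $\Sigma$ and satisfy $\phi(x,\tau_xv)=\phi(x,v)$ on $\Gamma\times\Sb$. Indeed, the Fej\'er means of such a function in $v$ are test functions, and they converge uniformly together with their derivatives in $x$.

Consider a small flow box $(s,\theta,t)\mapsto a_t(\gamma(s),e^{i\theta})$. Here, $\gamma$ is a segment in $\Omega$ or an arc of $\Gamma$, and the directions are transverse to $\gamma$. If $\gamma\subset\Gamma$, the incoming half $t\le0$ and the outgoing half $t\ge0$ are $C^1$ charts on two disjoint relatively open subsets of $\ol\Omega\times\Sb$. Throughout the box, $Q=\partial_t$, and $\Vol_L$ is a constant multiple of
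\[\left|\det\left(\gamma'(s),e^{i\theta}\right)\right|\,ds\,d\theta\,dt,\]
since the reflection preserves both $d\theta$ and the absolute value of this determinant. Every real smooth function of $(s,\theta,t)$ with compact support in the box defines a function $\phi$ as above. Hence $\partial_tu=0$ in the box. That is, $u$ is essentially constant on almost every orbit segment of the box.

Countably many boxes cover the interior points and the transverse reflections over $\Gamma$. Let $N$ consist of their exceptional segments and of all $(x,v)$ whose line meets $\Sigma$ or is tangent to $\Gamma$. By Sard's theorem, the tangent lines in each direction form a null set, so $N$ is null. A trajectory which meets $N$ does so during a time interval, and hence at a rational time. Since the flow preserves $\Vol_L$, almost every trajectory avoids $N$. Along such a trajectory, $u$ is locally, and hence globally, essentially constant. The lemma follows from Fubini's theorem.
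\end{proof}

\subsection{Regularity at the boundary}
We use the following classical theorem \cite[Theorems 8.3 and 8.12]{GT}: on a bounded $C^2$ domain $D$, the Laplacian $\Delta=4\partial\ol\partial$ maps $H^2(D)\cap H_0^1(D)$ onto $L^2(D)$.

\begin{lemma}[Boundary regularity]\label{lemma:regularity}
Let $u\in E_{k+1}$, and let $q$ have weight $k$ and be square integrable outside every neighborhood of $\Sigma$. Suppose that
\[\Rer\la u,\eta_+f\ra_L=\Rer\la q,f\ra_L\quad\text{for all test functions $f$ of weight $k$}.\]
Then $\eta_-u=-q$ in $\Omega\times\Sb$, and $u$ is admissible.
\end{lemma}

\begin{proof}
Testing with $f$ and $if$ supported in the interior gives $\eta_-u=-q$. Write $u=gv^{k+1}$. Then $\ol\partial g$ is square integrable away from $\Sigma$, so $g\in H^1_{\mathrm{loc}}(\Omega)$ by the ellipticity of $\ol\partial$.

Take a boundary chart $(B,D)$ and a real $\chi\in C_0^\infty(B)$. Put $\alpha=\chi gT^{k+1}$, so that $\alpha$ and $\ol\partial\alpha$ belong to $L^2(D)$. It remains to prove that $\Imr\alpha\in H_0^1(D)$ and $\Rer\alpha\in H^1(D)$. For a real $h\in H^2(D)\cap H_0^1(D)$, let
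\[f=i\chi\ol T{}^{k+1}\left(\ol\partial h\right)v^k.\]
This is a test function, since $\Imr(i\ol T\,\ol\partial h)$ is half the tangential derivative of $h$, which vanishes on $\Gamma\cap B$. Moreover,
\[u\,\ol{\eta_+f}=-\frac i4\alpha\Delta h-ig\,\ol\partial\left(\chi T^{k+1}\right)\partial h.\]
So the hypothesis and the Cauchy--Schwarz inequality give
\[\left|\int_D(\Imr\alpha)\Delta h\,dx\right|\le C\|\nabla h\|_{L^2(D)},\]
with $C$ independent of $h$. By the Riesz representation theorem, there is a real $w\in H_0^1(D)$ with
\[\int_D(\Imr\alpha)\Delta h\,dx=-\int_D\nabla w\cdot\nabla h\,dx=\int_Dw\Delta h\,dx\quad\text{for all such }h.\]
Since $\Delta$ is onto, $\Imr\alpha=w\in H_0^1(D)$. Then $\ol\partial\Rer\alpha=\ol\partial\alpha-i\ol\partial w\in L^2(D)$. As $\Rer\alpha$ is real, its whole gradient is in $L^2(D)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:billiard}}
We show by induction that $b_0,\dots,b_k$ are admissible and $Qp_k=\eta_+b_k$. This is clear for $k=0$. Assume it for some $k\ge0$. The identity holds weight by weight, so it also holds $\mu$-almost everywhere by \eqref{eq:same}. For a test function $f$ of weight $2k+1$, Lemma \ref{lemma:parts} gives the real part of \eqref{eq:parts}:
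\[0=\Rer\left(\la\eta_+b_k,f\ra_\mu+\la p_k,\eta_+f\ra_\mu+\la p_k,\eta_-f\ra_\mu\right).\]
If $k\ge1$, the last term vanishes by \eqref{eq:orth}. If $k=0$, its real part is $\Rer\la1,\eta_-f\ra_L=\Rer\la1,Qf\ra_L$, which vanishes by Lemma \ref{lemma:parts} for $\Vol_L$. In the middle term, we again replace $p_k$ by $-b_{k+1}$. By \eqref{eq:same}, we obtain the real part of \eqref{eq:weak}:
\[\Rer\la b_{k+1},\eta_+f\ra_L=\Rer\la\eta_+b_k,f\ra_L.\]
By Lemma \ref{lemma:regularity}, $b_{k+1}$ is admissible and $\eta_-b_{k+1}=-\eta_+b_k$. So $Qp_{k+1}=\eta_+b_{k+1}$, which completes the induction.

Now let $\phi$ be a real test function. It contains finitely many weights, so Lemma \ref{lemma:parts} gives
\[\Rer\la p_k,Q\phi\ra_L=-\Rer\la\eta_+b_k,\phi\ra_L=0\quad\text{for large }k.\]
In the limit, $\la\Rer b,Q\phi\ra_L=0$. By Lemma \ref{lemma:boxes} and the ergodicity, $\Rer b$ is constant. For $k\ge1$, its component of weight $2k$ is $b_k/2$, so $b_k=0$. Lemma \ref{lemma:sum}(ii) yields $\mu\le2\Vol_L$. The density of $\mu$ is invariant, hence constant, and so $\mu=\Vol_L$.\qed

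%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
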